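\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spv}{\mathrm{Sp}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\FE}{\mathrm{FE}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\oel}{\mathcal{O}_L}
\newcommand{\oem}{\mathcal{O}_M}
\newcommand{\oee}{\mathcal{O}_E}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\bQ}{\mathbb{Q}}

\begin{document}

\title{Ramification theory and polynomial congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

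\begin{abstract}
Consider two finite extensions of complete discrete valuation fields of residue characteristic $p>0$ whose rings of integers agree modulo the $m$-th powers of uniformizers of the base fields. Assuming that $p$ vanishes in these truncations, Hattori showed by means of perfectoid spaces that the two extensions satisfy the same ramification bounds $j\leq m$ and the same log ramification bounds $j\leq m-2$. We give a short elementary proof, in which a ramification bound is expressed as the solvability of a system of polynomial congruences. The proof does not need the vanishing of $p$, and it gives the optimal range $j\leq m-1$ in the log case. As an application, we extend Deligne's equivalence of categories to arbitrary residue fields and truncations of arbitrary length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Throughout, $K$ denotes a complete discrete valuation field, with valuation ring $\okey$, uniformizer $\pi=\pi_K$ and residue field $k$ of characteristic $p>0$. Finite extensions of $K$ are allowed to be inseparable. For a rational number $j>0$, we write $\FE^{\leqslant j}_K$ for the category formed by the finite separable extensions of $K$ with ramification bounded by $j$.

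For perfect $k$, Deligne (\cite{De}) proved that the ring $\okey/(\pi^m)$ determines $\FE^{\leqslant j}_K$ up to equivalence whenever $j\leq m$. In that case the ring of integers of a finite separable extension is defined by one equation in one variable, and the ramification is visible on a Newton polygon. For general $k$ several variables are needed. The definition of a ramification bound is then due to Abbes and Saito (\cite{AS}). It asks that a certain affinoid neighborhood of the zeros of the equations of $\oel$ have $[L:K]$ geometric connected components, and it comes in a non-log and a log version.

Hiranouchi and Taguchi (\cite{HT1}) raised the problem of extending Deligne's theorem to this setting. The difficulty is that two fields with the same truncation give rise to affinoids over different fields, possibly of different characteristics. A solution was announced in the preprint \cite{HT2} (see also \cite{Hi}), which we have not been able to examine in full and do not use. The later paper of Hattori (\cite{Ha}) treats the problem as open and solves it when $p=0$ in $\okey/(\pi^m)$. He passes to a perfect residue field, pulls the affinoids back to perfectoid polydiscs, and compares them through the tilting homeomorphism of Scholze (\cite{Sch}).

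The purpose of this paper is to give an elementary proof of Hattori's main theorem, in the following stronger form.

\begin{thm}\label{main}
Let $m\geq 1$ be an integer. Consider finite extensions $L_1/K_1$ and $L_2/K_2$ of complete discrete valuation fields of residue characteristic $p>0$, together with a ring isomorphism $\cO_{K_1}/(\pi_{K_1}^m)\simeq \cO_{K_2}/(\pi_{K_2}^m)$ and a ring isomorphism $\cO_{L_1}/(\pi_{K_1}^m)\simeq \cO_{L_2}/(\pi_{K_2}^m)$ lying over it. Let $j>0$ be rational.
\begin{enumerate}
\item{(Corollary \ref{cormain} (\ref{cornonlog}))} If $j\leq m$, then $L_1/K_1$ has ramification bounded by $j$ if and only if $L_2/K_2$ does.
\item{(Corollary \ref{cormain} (\ref{corlog}))} If $j\leq m-1$, then $L_1/K_1$ has log ramification bounded by $j$ if and only if $L_2/K_2$ does.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{Ha}, the integer $m$ may not exceed the absolute ramification indices, and the second assertion is stated for $j\leq m-2$. Neither range in Theorem \ref{main} can be enlarged (Remark \ref{sharp}). The same method removes the restriction on $m$ from Hattori's generalization of Deligne's theorem.

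\begin{thm}{(Theorem \ref{equiv})}\label{mainequiv}
If the rings $\cO_{K_1}/(\pi_{K_1}^m)$ and $\cO_{K_2}/(\pi_{K_2}^m)$ are isomorphic, then the categories $\FE^{\leqslant j}_{K_1}$ and $\FE^{\leqslant j}_{K_2}$ are equivalent for every rational number $j$ with $0<j\leq m$.
\end{thm}

The idea of the proof of Theorem \ref{main} is to transport a section of a covering from one field to the other, instead of transporting connected components. We describe the non-log case. Present $\oel$ by $n$ equations $f=(f_1,\ldots,f_n)$ in $n$ variables. Then $f$ makes the affinoid of Abbes and Saito a finite flat covering of the polydisc of radius $|\pi|^j$, and the ramification is bounded by $j$ exactly when this covering acquires a section over a finite extension of $K$. Truncate such a section to a tuple of polynomials and rescale the variables slightly. The result is a polynomial solution $s$ of
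\[
f_i(s(T_1,\ldots,T_n))\equiv \varpi^{j-\varepsilon}T_i \bmod \varpi^{j}\qquad (1\leq i\leq n)
\]
for some $\varepsilon>0$. Here $\varpi^r$ is a fractional power of a uniformizer of $L$ with $|\varpi^r|=|\pi|^r$, and the coefficients of $s$ lie in the ring generated over $\oel$ by the $\varpi^r$ with $r>0$. Conversely, a change of variables turns any solution into an exact section. For $j\leq m$ these congruences involve nothing but the truncated rings, and the theorem follows. The log case differs only in that $j$ is replaced by $j+1$ in the last congruence.

Thus we need neither adic and perfectoid spaces, nor the reduced fiber theorem, nor a reduction to perfect residue fields, and from the theory of Abbes and Saito we take only the definitions. On the other hand, \cite[Section 3]{Ha} compares connected components, with their Galois actions, for arbitrary systems of equations. Our argument bypasses that comparison and does not reprove it.

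Several of the ingredients are known, although we include their proofs. The covering defined by $f$ goes back to \cite{AS}, and a description of the conductor in terms of its components, close to Lemma \ref{section}, can be found in \cite[4.5]{KS}. Presentations similar to those of Lemma \ref{exist} are used by Xiao (\cite[Section 4]{Xi}). The rescaling step is an explicit form of the left continuity of the ramification filtration (\cite[Section 3]{AS}). Detecting ramification by congruences is in the spirit of \cite{De} and of Fontaine's property $(P_m)$ (\cite{Fo}, \cite{Yo}). What we have not seen elsewhere is the criterion above (Proposition \ref{criterion}) and its use for comparing two fields.



\section{Lemmas on tubular neighborhoods}\label{lemmas}

Fix an algebraic closure $\Kbar$ of $K$, with additive valuation $v$ such that $v(\pi)=1$. For a finite extension $M/K$, we denote by $\frm_M$ and $k_M$ the maximal ideal and the residue field of $\oem$, and we indicate base change to $M$ by a subscript. The geometric connected components of a $K$-affinoid variety $\Spv(\mathcal{A})$ correspond to the connected components of $\Spec(\mathcal{A}\otimes_K\Kbar)$ (see \cite[9.1.4/8]{BGR}). Using the separable closure instead would give the same set, because a purely inseparable base change is a homeomorphism.

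We shall use two standard facts about a complete discrete valuation ring $\cO$ with residue field $\kappa$.
\begin{itemize}
\item[(F1)] If the reductions of $h_1,\ldots,h_n\in\cO\la Y_1,\ldots,Y_r\ra$ define a subscheme of pure codimension $n$ in $\mathbb{A}^r_\kappa$, then $\cO\la Y_1,\ldots,Y_r\ra/(h_1,\ldots,h_n)$ is flat over $\cO$. Indeed, the reductions form a regular sequence at each point of this subscheme, so that \cite[Corollary to Theorem 22.5]{Ma} applies at each maximal ideal of the quotient.
\item[(F2)] A linear map between separated, complete and torsion free $\cO$-modules is bijective if it becomes bijective after tensoring with $\kappa$. This follows by successive approximation.
\end{itemize}

\subsection{Standard presentations}

Let $L\subseteq\Kbar$ be an extension of $K$ of finite degree $d$ and ramification index $e$. As $K$ is complete, $\oel$ is a free $\okey$-module of rank $d=e[k_L:k]$ (\cite[Chapitre II, \S 2]{Se}).

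We recall the definitions. Let $z=(z_1,\ldots,z_n)$ generate the $\okey$-algebra $\oel$, with $z_n$ a uniformizer of $L$. Write $X=(X_1,\ldots,X_n)$, let $I$ be the kernel of the map $\okey[X]\to\oel$ sending $X$ to $z$, and choose $g\in\okey[X]$ with $g(z)=z_n^e/\pi$. The $j$-th tubular neighborhood is the affinoid subdomain
\[
\{x\in\Spv(K\la X\ra)\mid v(h(x))\geq j\text{ for all }h\in I\}.
\]
The $j$-th log tubular neighborhood is cut out in it by the further condition $v(x_n^e-\pi g(x))\geq j+1$. The ramification ({\it resp.} log ramification) of $L/K$ is {\it bounded by $j$} if the first ({\it resp.} second) of these affinoids has $d$ geometric connected components. The choices of $z$ and $g$ do not matter. See \cite[Subsections 3.1 and 3.2]{AS}, with $P=\{n\}$ in the log case, and \cite[Sections 4 and 5]{Ha} for the same definitions without the assumption of separability.

\begin{dfn}\label{standard}
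A {\it standard presentation} of $L/K$ is a pair of tuples $z\in\oel^n$ and $f=(f_1,\ldots,f_n)\in\okey[X]^n$ with the following properties.
\begin{itemize}
\item[(P1)] $f(z)=0$, and $z_n$ is a uniformizer of $L$.
\item[(P2)] $f_n\equiv X_n^e\bmod\pi$, and $X\mapsto z$ induces an isomorphism $k[X]/(f)\to\oel/(\pi)$.
\end{itemize}
\end{dfn}

\begin{lem}\label{exist}
Every finite extension $L/K$ has a standard presentation.
\end{lem}
\begin{proof}
Take $z_1,\ldots,z_{n-1}\in\oel$ whose residue classes generate $k_L$ over $k$, and a uniformizer $z_n$. These elements generate $\oel/(\pi)=\oel/(z_n^e)$, and hence $\oel$ by Nakayama's lemma. The kernel of $k[X_1,\ldots,X_{n-1}]\to k_L$ has $n-1$ generators, given by the successive minimal polynomials of the residue classes. Lift them to $P_1,\ldots,P_{n-1}\in\okey[X_1,\ldots,X_{n-1}]$. There are $Q_i,g\in\okey[X]$ with $P_i(z)=z_nQ_i(z)$ and $z_n^e=\pi g(z)$. Set
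\[
f_i=P_i-X_nQ_i\quad(i<n),\qquad f_n=X_n^e-\pi g.
\]
In the ring $k[X]/(f)$ we have $X_n^e=0$, and its quotient by $X_n$ is $k_L$. Its dimension over $k$ is therefore at most $e[k_L:k]=d$, so its surjection onto $\oel/(\pi)$ is bijective.
\end{proof}

Fix a standard presentation $(z,f)$. For $a=(a_1,\ldots,a_n)\in\bQ_{>0}^n$, define two affinoid subdomains of the $n$-dimensional unit polydisc over $K$ by
\[
D^a=\{y\mid v(y_i)\geq a_i\text{ for all }i\},\quad V^a=\{x\mid v(f_i(x))\geq a_i\text{ for all }i\}.
\]
We say that $V^a$ {\it splits} if it has $d$ geometric connected components.

\begin{lem}\label{translate}
The ramification ({\it resp.} log ramification) of $L/K$ is bounded by $j$ if and only if $V^a$ splits for $a=(j,\ldots,j)$ ({\it resp.} for $a=(j,\ldots,j,j+1)$).
\end{lem}
\begin{proof}
By (P2), the tuple $z$ generates $\oel$, and every $h\in I$ is congruent modulo $(f)$ to $\pi h'$ for some $h'\in\okey[X]$. Evaluating at $z$ shows $h'\in I$. By iteration,
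\begin{equation}\label{ideal}
I=(f)+\pi^lI\quad\text{for all }l\geq 1.
\end{equation}
Taking $l\geq j$, we find that the $j$-th tubular neighborhood is $V^{(j,\ldots,j)}$. If we write $f_n=X_n^e-\pi g$, then $g(z)=z_n^e/\pi$. Thus the extra condition in the log case reads $v(f_n(x))\geq j+1$.
\end{proof}

\subsection{Connected components and sections}

\begin{lem}\label{cover}
The morphism $f:V^a\to D^a$ is finite and flat of degree $d$, and its fiber over the origin is $\Spv(L)$.
\end{lem}
\begin{proof}
The first assertion may be checked over a finite extension $M/K$ containing elements $t_i$ with $v(t_i)=a_i$. The coordinates $T_i=y_i/t_i$ identify $D^a_M$ with $\Spv(M\la T\ra)$, where $T=(T_1,\ldots,T_n)$, and we have
\[
V^a_M=\Spv(R[1/\pi]),\qquad R=\oem\la X,T\ra/(f_1-t_1T_1,\ldots,f_n-t_nT_n).
\]
Since $t_i\in\frm_M$, the ring $R/\frm_MR=(k[X]/(f))\otimes_kk_M[T]$ is free of rank $d$ over $k_M[T]$. By (F1), $R$ is torsion free over $\oem$. By (F2), a lift of a basis of $R/\frm_MR$ is a basis of $R$ over $\oem\la T\ra$. Finally, the ring $K\la X\ra/(f)$ of the fiber has dimension $d$ over $K$ and surjects onto $L$, so it equals $L$.
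\end{proof}

\begin{lem}\label{section}
Let $M/K$ be a finite extension.
\begin{enumerate}
\item\label{sectionif} If $f:V^a_M\to D^a_M$ has a section, then $V^a$ splits.
\item\label{sectiononlyif} If $V^a$ splits, then $L/K$ is separable, and every connected component of $V^a_M$ containing an $M$-rational point is mapped by $f$ isomorphically onto $D^a_M$.
\end{enumerate}
\end{lem}
\begin{proof}
The polydisc $D^a$ is geometrically connected. By Lemma \ref{cover}, each geometric connected component of $V^a$ is therefore finite and flat over it of some positive degree, and the degrees add up to $d$. In particular, each component meets the fiber over the origin. The geometric points of this fiber form the set $\Hom_K(L,\Kbar)$, on which $\Aut(\Kbar/K)$ acts transitively. So the components are conjugate to each other and have a common degree, and $V^a$ splits if and only if this degree is one.

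A section of $f$ is a closed immersion. Being a subdomain of a polydisc, $V^a_M$ is regular of pure dimension $n$, so its connected components are integral of dimension $n$. A section thus identifies the $n$-dimensional polydisc $D^a_M$ with one of them. This component is geometrically connected and has degree one, which proves (\ref{sectionif}).

Suppose that $V^a$ splits. Then $\Hom_K(L,\Kbar)$ has $d$ elements, so $L/K$ is separable. A connected scheme over a field with a rational point is geometrically connected (\cite[(4.5.13)]{EGA}). Hence a component as in (\ref{sectiononlyif}) is finite and flat of degree one over $D^a_M$, that is, isomorphic to it.
\end{proof}



\section{Comparison of ramification for congruent extensions}\label{comp}

\subsection{A splitting criterion}

We keep the standard presentation $(z,f)$ of $L/K$. Choose a compatible system of roots $z_n^{1/N}\in\Kbar$ for $N\geq 1$, and put $\varpi^r=z_n^{er}$ for $r\in\bQ$, so that $v(\varpi^r)=r$. The polynomial $Y^N-z_n$ is Eisenstein over $L$. Hence $z_n^{1/N}$ is a uniformizer of $M_N=L(z_n^{1/N})$, and
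\begin{equation}\label{eisenstein}
\cO_{M_N}=\oel[Y]/(Y^N-z_n).
\end{equation}
Let $\Lambda=\bigcup_N\cO_{M_N}$ be the valuation ring of the union of these fields.

If $M=M_N$ contains all the $\varpi^{a_i}$, we use the coordinates $T_i=y_i/\varpi^{a_i}$ on $D^a_M$. A section of $f:V^a_M\to D^a_M$ is then the same thing as a tuple $\sigma\in\oem\la T\ra^n$ satisfying
\begin{equation}\label{exact}
f_i(\sigma)=\varpi^{a_i}T_i\qquad(1\leq i\leq n).
\end{equation}

\begin{prop}\label{criterion}
The affinoid $V^a$ splits if and only if there exist a rational number $\varepsilon$ with $0<\varepsilon<\min_ia_i$ and a tuple of polynomials $s\in\Lambda[T]^n$ such that
\begin{equation}\label{congruence}
f_i(s)\equiv\varpi^{a_i-\varepsilon}T_i\bmod\varpi^{a_i}\Lambda[T]\qquad(1\leq i\leq n).
\end{equation}
\end{prop}
\begin{proof}
Suppose that (\ref{congruence}) holds. Take $M=M_N$ containing $\varpi^\varepsilon$, the $\varpi^{a_i}$ and the coefficients of $s$. Then $f_i(s)=\varpi^{a_i-\varepsilon}\phi_i$, where $\phi_i\in\oem[T]$ and $\phi_i\equiv T_i\bmod\frm_M$. By (F2), the endomorphism $T_i\mapsto\phi_i$ of the $\oem$-algebra $\oem\la T\ra$ is bijective. Its inverse carries $s$ to a tuple $\tilde{s}\in\oem\la T\ra^n$ with $f_i(\tilde{s})=\varpi^{a_i-\varepsilon}T_i$. Now $\sigma(T)=\tilde{s}(\varpi^\varepsilon T)$ satisfies (\ref{exact}), and $V^a$ splits by Lemma \ref{section} (\ref{sectionif}).

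Conversely, suppose that $V^a$ splits. Take $M=M_N$ containing the $\varpi^{a_i}$ and put $\delta=1/(eN)$. Then $\varpi^\delta$ is a uniformizer of $M$, and $\delta\leq\min_ia_i$. Since $z$ is an $M$-rational point of $V^a$, Lemma \ref{section} (\ref{sectiononlyif}) provides a solution $\sigma\in\oem\la T\ra^n$ of (\ref{exact}). Discarding the terms of $\sigma$ whose coefficients have valuation at least $\delta+\max_ia_i$, we obtain $\tau\in\oem[T]^n$ with
\[
f_i(\tau)=\varpi^{a_i}T_i+\varpi^{a_i+\delta}H_i,\qquad H_i\in\oem[T].
\]
The reduction of $\tau$ modulo $\frm_M$ defines a $k$-algebra homomorphism $k[X]/(f)\to k_M[T]$. The source is finite over $k$, so the image consists of elements algebraic over $k$, that is, of constants. Therefore all coefficients of $\tau$, other than the constant terms, have valuation at least $\delta$.

Let $l\geq 1$ bound the total degrees of all the $\tau_i$ and $H_i$, and choose a rational number $\varepsilon$ with $0<\varepsilon<\delta/l$. Then the polynomials $s_i(T)=\tau_i(\varpi^{-\varepsilon}T)$ and $\varpi^\delta H_i(\varpi^{-\varepsilon}T)$ have coefficients in $\Lambda$, and
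\[
f_i(s)=\varpi^{a_i-\varepsilon}T_i+\varpi^{a_i}\cdot\varpi^\delta H_i(\varpi^{-\varepsilon}T).
\]
This is (\ref{congruence}).
\end{proof}

\subsection{Non-log and log ramification}

\begin{cor}\label{cormain}
Let $L_1/K_1$, $L_2/K_2$, $m$ and $j$ be as in Theorem \ref{main}.
\begin{enumerate}
\item\label{cornonlog} If $j\leq m$, then $L_1/K_1$ has ramification bounded by $j$ if and only if $L_2/K_2$ does.
\item\label{corlog} If $j\leq m-1$, then $L_1/K_1$ has log ramification bounded by $j$ if and only if $L_2/K_2$ does.
\end{enumerate}
\end{cor}
\begin{proof}
Write $\pi_1=\pi_{K_1}$ and $\pi_2=\pi_{K_2}$, and make the identifications
\[
A=\cO_{K_1}/(\pi_1^m)=\cO_{K_2}/(\pi_2^m),\qquad B=\cO_{L_1}/(\pi_1^m)=\cO_{L_2}/(\pi_2^m).
\]
The two extensions have the same ramification index $e$, since $me$ is the length of the ring $B$.

Take a standard presentation $(z,f)$ of $L_1/K_1$, and let $(\bar{z},\bar{f})$ be its image in $B^n\times A[X]^n$. Lift $\bar{z}$ to $z'\in\cO_{L_2}^n$ in such a way that $z'_n$ is a uniformizer. This is possible because $\bar{z}_n$ generates the maximal ideal of $B$: if $\bar{z}_n\neq 0$ every lift is a uniformizer, and if $\bar{z}_n=0$ every uniformizer is a lift. By Nakayama's lemma, $z'$ generates the $\cO_{K_2}$-algebra $\cO_{L_2}$. So for any lift $\tilde{f}_i\in\cO_{K_2}[X]$ of $\bar{f}_i$, we can write $\tilde{f}_i(z')=\pi_2^mh_i(z')$ with $h_i\in\cO_{K_2}[X]$. Then $f'_i=\tilde{f}_i-\pi_2^mh_i$ is a lift of $\bar{f}_i$ vanishing at $z'$. As (P2) depends only on $(\bar{z},\bar{f})$, the pair $(z',f')$ is a standard presentation of $L_2/K_2$.

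Let $\Lambda$ and $\Lambda'$ be the rings attached to the two presentations. By (\ref{eisenstein}), we have isomorphisms of $B$-algebras
\[
\Lambda/(\pi_1^m)\simeq\varinjlim_NB[Y]/(Y^N-\bar{z}_n)\simeq\Lambda'/(\pi_2^m).
\]
They match $f$ with $f'$, and they match the elements $\varpi^r$ of the two sides for every $r\geq 0$. Suppose that $a_i\leq m$ for all $i$. Then $\varpi^{a_i}$ divides $\pi_1^m$ in $\Lambda$, so the solvability of (\ref{congruence}) can be tested in $(\Lambda/(\pi_1^m))[T]$, and likewise for $\Lambda'$. Hence (\ref{congruence}) is solvable for $f$ if and only if it is solvable for $f'$. Both assertions now follow from Proposition \ref{criterion} and Lemma \ref{translate}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}\label{sharp}
Both ranges are optimal. Given rational numbers $a>m$ and $0<\varepsilon<a-m$, choose a power $q>1$ of $p$ with $q(a-\varepsilon-m)\geq a$. Let $L_1$ and $L_2$ be the extensions of $K=k((\pi))$ defined by the Eisenstein polynomials $X^q-\pi$ and $f=X^q-\pi^mX-\pi$. These polynomials give standard presentations with $n=1$, and they are congruent modulo $\pi^m$. For $L_1$ the affinoid $V^a$ does not split, since $L_1/K$ is inseparable. For $L_2$ it does: if $f(z)=0$, then $f(z+y)=y^q-\pi^my$, so that $s=z-\varpi^{a-\varepsilon}\pi^{-m}T$ solves (\ref{congruence}). Thus the first assertion of Theorem \ref{main} fails for $j=a$, and the second for $j=a-1$.
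\end{rmk}



\section{An application to Deligne's equivalence of categories}\label{appl}

Put $A=\okey/(\pi^m)$. A {\it homotopy} between two homomorphisms of $A$-algebras $B\to C$ is a homomorphism of $A$-algebras $B\to C[U]$ which specializes to them at $U=0$ and $U=1$. The equivalence relation generated by this familiar notion is compatible with composition. Its classes are therefore the morphisms of a category $\cH_A$, whose objects are the $A$-algebras. This category depends only on the ring $A$.

\begin{prop}\label{faithful}
For $0<j\leq m$, the functor $\FE^{\leqslant j}_K\to\cH_A$ given by $L\mapsto\oel/(\pi^m)$ is fully faithful.
\end{prop}
\begin{proof}
Let $L$ and $E$ be objects of $\FE^{\leqslant j}_K$. Take a standard presentation $(z,f)$ of $L/K$ and put $a=(j,\ldots,j)$, so that $V^a$ splits. By (\ref{ideal}), we have $\oel/(\pi^m)=A[X]/(f)$. Hence a homomorphism $\oel/(\pi^m)\to\oee/(\pi^m)$ is represented by a point $x\in\oee^n$ with $f(x)\equiv 0\bmod\pi^m$, and such a point lies in $V^a_E$. The $K$-embeddings $L\to E$ correspond to the points $x\in\oee^n$ with $f(x)=0$.

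Suppose that there is a homotopy between the homomorphisms represented by $x$ and $x'$; this includes the case where they are equal. Lift it to $\gamma\in\oee[U]^n$. After adding $(1-U)(x-\gamma(0))+U(x'-\gamma(1))$, which is divisible by $\pi^m$, we may assume $\gamma(0)=x$ and $\gamma(1)=x'$. Since $f(\gamma)\equiv 0\bmod\pi^m$, the tuple $\gamma$ maps the unit disc into $V^a_E$. It follows that representatives of equivalent homomorphisms lie in the same connected component of $V^a_E$. By Lemma \ref{section} (\ref{sectiononlyif}), this component contains only one zero of $f$. Thus the functor is faithful.

Given a representative $x$, let $\sigma$ be the inverse of the isomorphism induced by $f$ from the component of $x$ onto $D^a_E$. Then $\gamma(U)=\sigma(Uf(x))$ is an element of $\oee\la U\ra^n$ with $f(\gamma)=Uf(x)\equiv 0\bmod\pi^m$. Its reduction is a homotopy between the homomorphisms represented by $\gamma(1)=x$ and by the zero $\gamma(0)$ of $f$. Thus the functor is full.
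\end{proof}

From now on, suppose that $A=\cO_{K_1}/(\pi_1^m)=\cO_{K_2}/(\pi_2^m)$, where the uniformizers $\pi_1$ and $\pi_2$ are chosen to have the same image in $A$. The next lemma is known (\cite[Proposition 2.2]{HT1}, \cite[Subsection 4.4]{Ha}); standard presentations give a quick proof.

\begin{lem}\label{lift}
For every finite extension $L_1/K_1$, there is a finite extension $L_2/K_2$ such that the $A$-algebras $\cO_{L_1}/(\pi_1^m)$ and $\cO_{L_2}/(\pi_2^m)$ are isomorphic.
\end{lem}
\begin{proof}
Take a standard presentation $(z,f)$ of $L_1/K_1$ and write $f_n=X_n^e-\pi_1g$. Choose $f'_1,\ldots,f'_{n-1},g'\in\cO_{K_2}[X]$ with the same images in $A[X]$ as $f_1,\ldots,f_{n-1},g$. Put $f'_n=X_n^e-\pi_2g'$ and $S=\cO_{K_2}\la X\ra/(f')$. Then $S/(\pi_2^m)\simeq\cO_{L_1}/(\pi_1^m)$ by (\ref{ideal}). Hence $S$ is finite free over $\cO_{K_2}$ by (F1) and (F2), and it is local with maximal ideal $(\pi_2,X_n)$. As $g(z)$ is a unit of $\cO_{L_1}$, the element $g'$ is a unit of $S$. The relation $X_n^e=\pi_2g'$ now shows that $X_n$ generates the maximal ideal and is not nilpotent. Therefore $S$ is a discrete valuation ring (\cite[Chapitre I, \S 2, Proposition 2]{Se}), and we take $L_2$ to be its fraction field.
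\end{proof}

\begin{thm}\label{equiv}
For $0<j\leq m$, the categories $\FE^{\leqslant j}_{K_1}$ and $\FE^{\leqslant j}_{K_2}$ are equivalent.
\end{thm}
\begin{proof}
By Proposition \ref{faithful}, both embed fully faithfully in $\cH_A$. Let $L_1$ be an object of $\FE^{\leqslant j}_{K_1}$, and take $L_2$ as in Lemma \ref{lift}. The extension $L_2/K_2$ has ramification bounded by $j$ by Corollary \ref{cormain}, and so it is separable by Lemma \ref{section} (\ref{sectiononlyif}). Thus the essential image of the first category is contained in that of the second. By symmetry the two images coincide.
\end{proof}



\end{document}
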